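# A Rank-One Null Test of Newtonian Gravity with a Levitated Magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MORRIS proposal projects that a levitated magnet can constrain a Yukawa fifth force to $\alpha\lesssim10^{-5}$ near a range $\lambda=2$ mm. This assumes that the Newtonian force of the source is known, up to one scale factor, to better than a part in $10^6$. We remove that requirement. When a rigid source is turned through all orientations in front of a linear sensor, the Newtonian Fourier coefficients of each multipole degree form a matrix of rank at most one. Its $2\times2$ minors vanish whatever the source density, sensor shape, separation and gain, while a Yukawa force makes them proportional to $\alpha$. A kilogram-scale rotor can therefore replace a sub-gram source. With the long-term MORRIS sensor, closest approach and run time, we project thermally limited 95% limits of $9\times10^{-7}$ at $\lambda=2$ mm and $3\times10^{-7}$ at 5–10 mm. These are 9 to 700 times stronger than the MORRIS projection at the same ranges.

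---

***Introduction.***—A new boson of mass $10\text{–}100\ \mu$eV coupled to ordinary matter would modify gravity over millimeters to centimeters [1]. Torsion experiments give the best limits at these ranges, reaching about $10^{-4}$ of the gravitational strength at the centimeter scale [2–5].

Levitated magnets have now detected laboratory gravity [6]. Amaral, Fuchs, Ulbricht and Tunnell have proposed MORRIS, which would use one to reach $\alpha\lesssim10^{-5}$ near $\lambda=2$ mm [7]. This is the strongest millimeter-range projection known to us. It compares the force at five distances with a Newtonian model that has one free scale. We find that an unmodeled common distance offset of 4 nm would imitate a signal at the projected limit. A heavier source would increase the Yukawa signal, but its Newtonian field would have to be modeled still more accurately.

Earlier null tests address this problem by precise construction. They use long tubes [2], compensating attractors [8], or bodies with vanishing Newtonian moments, with a design goal of $10^{-5}$ at 0.1 m [9]. A recent two-rotor proposal reaches $2.4\times10^{-5}$ at 8 m, limited by knowledge of its geometry [10], and another assumes a force model good to $10^{-6}$ [11]. The Gauss's-law test [12] is independent of the source, but needs three matched, orthogonal gradiometers.

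In this Letter, we give a null test that needs one sensor mode at one distance, and no model of either the source or the sensor. We expand the signal in rotation matrices, as is standard in spherical near-field antenna measurements [13]. We then cancel the unknown factors in the manner of the closure amplitudes of radio interferometry [14]. To our knowledge, the resulting test of the inverse-square law is new. We apply it to the MORRIS sensors and obtain the projected limits in closed form.

***Fifth Forces.***—We take the potential per unit test mass of a point source $m_s$ to be

$$
\Phi=-\frac{Gm_s}{r}\left(1+\alpha e^{-r/\lambda}\right). \tag{1}
$$

Consider a rigid source of arbitrary density that lies within a radius $R$ of a fixed pivot. Its orientation is $g=R_z(\chi)R_y(\theta)R_z(\varphi)$. The source spins with $\varphi=\Omega t$, while a gimbal slowly steers the spin axis $(\theta,\chi)$.

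The sensor lies outside the radius $R$. We assume only that its output is a fixed linear functional of the acceleration field $\boldsymbol a_g$,

$$
s(g)=\int \boldsymbol a_g(\boldsymbol x)\cdot d\boldsymbol w(\boldsymbol x). \tag{2}
$$

The unknown weight $\boldsymbol w$ contains the position, shape, sensitive axis and gain of the sensor. It can also describe libration of the magnet and recoil of its trap.

From the data we form the coefficients

$$
M^{l}_{nm}=(2l+1)\left\langle s(g)\,D^{l}_{nm}(g)^*\right\rangle , \tag{3}
$$

where $D^l$ is the Wigner matrix and the average is uniform over orientations. In Sec. A we prove that, for each degree $l$,

$$
M_{nm}=c_nq_m+\alpha\,\tilde c_n\tilde q_m . \tag{4}
$$

Here $c,\tilde c$ depend only on the sensor, and $q,\tilde q$ are the Newtonian and Yukawa multipole moments of the source. Newtonian gravity alone thus gives rank at most one.

We work at $l=3$. We use the columns $m=3,2$, recorded at the frequencies $3\Omega$ and $2\Omega$, and the rows

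$$
M_{\parallel m}=M_{0m},\qquad M_{\perp m}=(M_{-1,m}-M_{1,m})/\sqrt2 .
$$

Taking the determinant of Eq. (4) gives our central identity,

$$
M_{\parallel3}M_{\perp2}-M_{\perp3}M_{\parallel2}
=\alpha\,(c_\parallel\tilde c_\perp-c_\perp\tilde c_\parallel)(q_3\tilde q_2-q_2\tilde q_3). \tag{5}
$$

Equation (5) is exact. At $\alpha=0$ its left side vanishes for every source and every sensor. Constant errors in density, machining, distance, alignment or calibration can rescale a signal, but cannot create one.

For a point sensor on the $z$-axis, the two rows measure the radial and tangential forces. Laplace's equation fixes their ratio for every octupole field, and a finite range changes that ratio. One column measures the ratio, and the other tests it.

***Experiment.***—We keep the medium- and long-term sensors of Ref. [7] and replace the source by a gimballed tungsten rotor of density $\rho=19.3\ \mathrm{g\,cm^{-3}}$. In body coordinates $(r',\theta',\varphi')$, tungsten fills the region

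$$
f(r')\cos3\varphi'>\sqrt{1-\sin^6\theta'},\qquad
f=\begin{cases}+1,& b<r'<R,\\ -1,& r'<b,\end{cases} \tag{6}
$$

where $b=2^{-1/6}R$. The rotor thus has three outer fins and three staggered inner fins, held by a light axisymmetric frame.

As in compensated attractors [8], the two layers cancel each other's Newtonian field at $3\Omega$, while the outer layer dominates the Yukawa field. Two small beads supply the reference moment $q_2$. The balance need not be exact, because Eq. (5) removes whatever remains. Its purpose is to reduce the effect of drifts.

The sensor sits at $r=R+d$, where $d$ equals the closest approach used in Ref. [7]. Its sensitive axis makes an angle $\beta=52^\circ$ with the line of centers. We keep the total run time of 5000 h. For $T_3=4950$ h the spin is set so that $3\Omega$ is resonant, and for $T_2=50$ h so that $2\Omega$ is resonant.

We also keep the noise convention of Ref. [7]. The uncertainty on an acceleration amplitude is then

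$$
\sigma=\sqrt{2S_a/T_3},\qquad S_a=\frac{4k_BT}{m_p}\,\frac{2\pi f_0}{Q}. \tag{7}
$$

Table I lists our three configurations.

**Table I.** Configurations. The first five rows are those of Ref. [7].

| | Medium | Long I | Long II |
|---|---|---|---|
| $m_p$ [mg] | 40 | 400 | 400 |
| $T$ [K] | 1 | 0.1 | 0.1 |
| $f_0$ [Hz] | 35 | 150 | 150 |
| $Q$ | $10^7$ | $10^7$ | $10^7$ |
| $d$ [mm] | 7 | 2 | 2 |
| $R$ [mm] | 93 | 48 | 98 |
| Rotor mass [kg] | 15 | 2.1 | 18 |
| $\sigma$ [$10^{-16}\,\mathrm{m\,s^{-2}}$] | 18.5 | 3.82 | 3.82 |

Errors that vary during the scan are not covered by Eq. (5), so we bound them separately in Sec. E. Suppose the Newtonian residual at $3\Omega$ is a fraction $\epsilon$ of the field of the outer layer, and the scan misrecords it by a fraction $\eta$. The resulting bias stays below one standard deviation if

$$
\epsilon\,\eta\lesssim 2\times10^{-8}. \tag{8}
$$

We assume that the rotor is trimmed to $\epsilon=10^{-4}$, which allows $\eta\approx2\times10^{-4}$. The scan itself measures $\epsilon$. Balancing alone would leave a residual thousands of times larger than $\sigma$ in the long-term configurations, so the identity (5) is essential.

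***Analysis and Results.***—We estimate $\alpha$ from the normalized minor

$$
X=M_{\parallel3}-\frac{M_{\parallel2}}{M_{\perp2}}\,M_{\perp3}. \tag{9}
$$

To compute its sensitivity, we treat the sensor as a point, as in Ref. [7]. For the balanced rotor, $X=(2/\sqrt5)\cos\beta\;\alpha\mathcal A(\lambda)$ to first order in $\alpha$, with

$$
\mathcal A(\lambda)=8G\rho\,\lambda\;k_2(r/\lambda)\;p(R/\lambda). \tag{10}
$$

The functions here are elementary:

$$
\begin{aligned}
k_2(x)&=e^{-x}\left(x^{-1}+3x^{-2}+3x^{-3}\right),\\
p(x)&=F(x)-2F(2^{-1/6}x),\\
F(x)&=x\sinh x-7\cosh x+15\,\frac{\sinh x}{x}-8 .
\end{aligned} \tag{11}
$$

Propagating the thermal noise (Sec. B) gives the median 95% confidence limit

$$
|\alpha|_{\rm lim}=7.67\,\frac{\sigma}{\mathcal A(\lambda)} . \tag{12}
$$

Table II compares this with the long-term MORRIS projection. We evaluate the latter from the likelihood of Ref. [7] in its high signal-to-noise limit (Sec. C), which reproduces the value quoted there.

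**Table II.** Projected 95% limits on $|\alpha|$. The last column is the ratio of the MORRIS limit to that of Long II.

| $\lambda$ [mm] | MORRIS long-term | Medium | Long I | Long II | Gain |
|---|---|---|---|---|---|
| 1 | $6.0\times10^{-6}$ | $3.4\times10^{-3}$ | $4.8\times10^{-6}$ | $4.5\times10^{-6}$ | 1.3 |
| 2 | $8.0\times10^{-6}$ | $5.4\times10^{-5}$ | $1.1\times10^{-6}$ | $8.7\times10^{-7}$ | 9 |
| 5 | $3.7\times10^{-5}$ | $4.0\times10^{-6}$ | $6.9\times10^{-7}$ | $2.7\times10^{-7}$ | 130 |
| 10 | $1.9\times10^{-4}$ | $2.5\times10^{-6}$ | $1.6\times10^{-6}$ | $2.7\times10^{-7}$ | 700 |
| 20 | $1.0\times10^{-3}$ | $5.0\times10^{-6}$ | $8.9\times10^{-6}$ | $6.4\times10^{-7}$ | 1600 |
| 50 | $1.9\times10^{-3}$ | $5.7\times10^{-5}$ | $2.2\times10^{-4}$ | $7.7\times10^{-6}$ | 250 |

Both long-term configurations improve on MORRIS at every tabulated range. The best reach is about 20 times lower than the best MORRIS value, and more than two orders of magnitude below present limits [4,5]. Even the medium-term sensor, projected in Ref. [7] to reach $10^{-4}$, reaches $2.5\times10^{-6}$. The gain comes from the larger source, which Eq. (5) makes usable without a Newtonian model.

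Below about 1 mm, the MORRIS projection remains stronger. It places a 400 mg point mass at 2 mm, whereas we keep all source matter at least 2 mm away. A tungsten sphere of that mass has a radius of 1.7 mm. Our best reach depends only weakly on this clearance: raising $d$ to 5 mm weakens Long II by a factor of 1.4 at $\lambda=10$ mm.

The room for further improvement is bounded. Consider any source no denser than tungsten that lies beyond a plane at distance $d$. Even with a perfectly known background, it could improve on Long II by at most a factor of about 6 at $\lambda=2$ mm and 10 at 5 mm (Sec. D).

Like those of Ref. [7], these projections assume thermally limited operation and adequate electromagnetic shielding and vibration isolation. These conditions will be harder to meet with a heavy rotor, and we have not demonstrated them. Section E identifies two mechanical effects that will also need control.

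***Conclusions.***—We have shown that the Newtonian signal of a rotated body has rank at most one in each multipole degree. This gives an exact null test with a single sensor mode at a single, unknown distance. With the MORRIS sensors, the test admits a much heavier source and lowers the projected limit to $3\times10^{-7}$ at 5–10 mm. It also replaces nanometer knowledge of the separation by a requirement on stability, estimated at the micron scale. The identity holds for any linear sensor, so torsion balances and gradiometers could use it as well.

---

---

## Supplemental Material

### A. Fifth Force Signal

**The rank identity.** Let $\mu=1/\lambda$. Let $i_l$ and $k_l$ be the modified spherical Bessel functions, normalized by $i_0=\sinh x/x$ and $k_0=e^{-x}/x$. For $r'<r$ we have the standard expansions [15]

$$
\frac1{|\boldsymbol x-\boldsymbol x'|}=\sum_{lm}\frac{4\pi}{2l+1}\frac{r'^l}{r^{l+1}}\,Y_{lm}(\hat x)Y^*_{lm}(\hat x'),
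$$

$$
\frac{e^{-\mu|\boldsymbol x-\boldsymbol x'|}}{|\boldsymbol x-\boldsymbol x'|}=4\pi\mu\sum_{lm}i_l(\mu r')k_l(\mu r)\,Y_{lm}(\hat x)Y^*_{lm}(\hat x').
$$

Let the body-frame density $\varrho$ be integrable and supported in $r'\le R$. Let $\boldsymbol w$ be a finite vector measure with compact support in $r>R$. It may be complex, to allow for phase lags. Both series and their gradients then converge uniformly on the two supports, so we may integrate term by term.

Rotating the source replaces $\Phi(\boldsymbol x)$ by $\Phi(g^{-1}\boldsymbol x)$, and

$$
Y_{lm}(g^{-1}\hat x)=\sum_nY_{ln}(\hat x)D^l_{nm}(g),\qquad D^l_{nm}=e^{-in\chi}d^l_{nm}(\theta)e^{-im\varphi}.
$$

Inserting $\boldsymbol a=-\nabla\Phi$ into Eq. (2) gives

$$
s(g)=\sum_{l,n,m}\left(c^l_nq^l_m+\alpha\,\tilde c^l_n\tilde q^l_m\right)D^l_{nm}(g), \tag{S1}
$$

where

$$
q^l_m=\int\varrho\,r'^lY^*_{lm}\,d^3x',\qquad
\tilde q^l_m=\int\varrho\,i_l(\mu r')Y^*_{lm}\,d^3x',
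$$

$$
c^l_n=\frac{4\pi G}{2l+1}\int\nabla\!\left(\frac{Y_{ln}}{r^{l+1}}\right)\!\cdot d\boldsymbol w,\qquad
\tilde c^l_n=4\pi G\mu\int\nabla\!\left[k_l(\mu r)Y_{ln}\right]\cdot d\boldsymbol w .
$$

The orthogonality relation

$$
\langle D^l_{nm}D^{l'*}_{n'm'}\rangle=\frac{\delta_{ll'}\delta_{nn'}\delta_{mm'}}{2l+1}
$$

now yields Eq. (4). Combining rows preserves this form, so

$$
\begin{pmatrix}M_{\parallel3}&M_{\parallel2}\\M_{\perp3}&M_{\perp2}\end{pmatrix}
=\begin{pmatrix}c_\parallel&\tilde c_\parallel\\c_\perp&\tilde c_\perp\end{pmatrix}
\begin{pmatrix}q_3&q_2\\\alpha\tilde q_3&\alpha\tilde q_2\end{pmatrix}.
$$

The determinant of this equation is Eq. (5).

Nothing in the argument requires the two columns to come from the same body. Different centrifugal deformations at the two spin rates are therefore harmless. A change of overall gain between the two runs only rescales one column, and also preserves the null.

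Define $\tau=c_\parallel/c_\perp$. Dividing Eq. (5) by $M_{\perp2}=c_\perp q_2+\alpha\tilde c_\perp\tilde q_2$ gives

$$
X=\alpha\,(\tilde c_\parallel-\tau\tilde c_\perp)\left(\tilde q_3-\frac{q_3}{q_2}\tilde q_2\right)\left[1+O(\alpha)\right]. \tag{S2}
$$

**The sensor factor.** Place a point sensor at $r\hat z$, with axis $\hat\zeta=\hat z\cos\beta+\hat x\sin\beta$, and let $N=\sqrt{7/4\pi}$. Near the pole, $Y_{30}\simeq N$ and $Y_{3,\pm1}\simeq\mp\sqrt3\,N(x\pm iy)/r$. For any radial function $H$, the two row combinations of $\hat\zeta\cdot\nabla(HY_{3n})$ are

$$
\parallel:\ NH'\cos\beta,\qquad \perp:\ \sqrt6\,N\frac Hr\sin\beta .
$$

Taking $H=r^{-4}$ gives $\tau=-(4/\sqrt6)\cot\beta$. Taking $H=k_3(\mu r)$ and using $k_3'(x)+4k_3(x)/x=-k_2(x)$ gives

$$
\tilde c_\parallel-\tau\tilde c_\perp=-4\pi G\mu^2N\cos\beta\;k_2(\mu r). \tag{S3}
$$

**The source factor.** The indicator function of $\cos\psi>\cos\psi_0$ has first cosine coefficient $(2/\pi)\sin\psi_0$. In Eq. (6), $\sin\psi_0=\sin^3\theta'$. The third azimuthal harmonic of the density is therefore

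$$
\frac{2\rho}{\pi}f(r')\sin^3\theta'\cos3\varphi'=-\frac{2\rho}{\pi}\sqrt{\frac{16\pi}{35}}\;f(r')\,(Y_{33}+Y_{33}^*).
$$

This contains only $l=3$, and

$$
\int_0^Rf\,r'^5dr'=\frac{R^6-2b^6}{6}=0.
$$

The nominal rotor thus has no exterior Newtonian field at $3\Omega$. Its Yukawa moment is

$$
\tilde q_3=-\frac{2\rho}{\pi}\sqrt{\frac{16\pi}{35}}\;\lambda^3\,p(\mu R), \tag{S4}
$$

where $p(x)=F(x)-2F(2^{-1/6}x)$ and $F(x)=\int_0^xt^2i_3(t)\,dt$. Integrating

$$
t^2i_3(t)=(t+15/t)\cosh t-(6+15/t^2)\sinh t
$$

gives the expression for $F$ in Eq. (11). Since $N\sqrt{16\pi/35}=2/\sqrt5$, the product of Eqs. (S3) and (S4) gives Eq. (10).

The power series of $i_3$ also gives

$$
p(x)=\sum_{j\ge1}\frac{(1-2^{-j/3})\,x^{2j+6}}{2^jj!\,(2j+7)!!\,(2j+6)}>0, \tag{S5}
$$

so the signal does not vanish at any finite range.

**The reference.** We place two tungsten beads of radius $0.1R$ at $r'=0.7R$, $\cos\theta'=1/\sqrt3$ and $\varphi'=\pm\pi/2$. They lie between the fins and contribute only even harmonics. They give $|q_2|=1.13\times10^{-3}\rho R^6$, while the outer layer alone has $|q_3|=6.36\times10^{-2}\rho R^6$.

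For $\epsilon=10^{-4}$ we thus have $|q_3/q_2|<10^{-2}$. The term containing $q_3$ in Eq. (S2) then rescales the signal by less than 1% throughout Table II.

### B. Inferencing Pipeline

We take white acceleration noise with correlation function $S_a\delta(t-t')$. This reproduces the convention of Ref. [7], and is conservative by $\sqrt2$ if $S_a$ is read as a one-sided density. The time average

$$
\hat M_{nm}=\frac7{T_m}\int s(t)\,D^3_{nm}(g(t))^*\,dt
$$

estimates Eq. (3). By orthogonality, its errors are independent circular Gaussians of variance $7S_a/T_m$. For $m=3$, each quadrature has variance $7\sigma^2/4$.

The reference $M_{\perp2}$ has a signal-to-noise ratio of about $10^4$ or more in Table I. To that relative accuracy we may linearize Eq. (9) about the null:

$$
\delta X=(\delta M_{\parallel3}-\tau\,\delta M_{\perp3})-\frac{q_3}{q_2}(\delta M_{\parallel2}-\tau\,\delta M_{\perp2}). \tag{S6}
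$$

The estimator $\hat\alpha=\mathrm{Re}\,\hat X/[(2/\sqrt5)\mathcal A\cos\beta]$ is then Gaussian, with

$$
\sigma_\alpha=\frac{\sqrt{35}}4\,\frac{\sigma}{\mathcal A}
\sqrt{\frac1{\cos^2\beta}+\frac{8}{3\sin^2\beta}}\;
\sqrt{1+\left|\frac{q_3}{q_2}\right|^2\frac{T_3}{T_2}} . \tag{S7}
$$

The first square root has the minimum value $1+\sqrt{8/3}$, attained at $\tan^2\beta=\sqrt{8/3}$, or $\beta=52^\circ$. The second is below 1.005. Hence $\sigma_\alpha\le3.914\,\sigma/\mathcal A$.

The statistic $t_\alpha=(\alpha-\hat\alpha)^2/\sigma_\alpha^2$ follows a $\chi^2$ distribution with one degree of freedom. Setting $t_\alpha=3.84$ at the median outcome $\hat\alpha=0$ gives Eq. (12). Errors in the assumed gain, phase or geometry change this limit only by a multiplicative factor.

The orientation average can be carried out on $K$ circles of constant $\theta$. We place them at the Gauss–Legendre nodes in $\cos\theta$, sweep $\chi$ uniformly, and choose dwell times proportional to the quadrature weights. The product $d^l_{nm}d^3_{nm}$ is a polynomial of degree $l+3$ in $\cos\theta$, so this rule is exact for all $l\le2K-4$. Higher degrees are suppressed by $(R/r)^l$. For $K=500$, this factor is below $2\times10^{-9}$ in every configuration.

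### C. Full Limit Landscape

Our limits are the same for both signs of $\alpha$. They follow from Eq. (12), the value $8G\rho=1.0305\times10^{-5}\,\mathrm{s^{-2}}$, and the products $k_2p$ in Table S1. All entries are direct evaluations of Eq. (11) or Eq. (S5); no simulation is involved.

For example, Long II at $\lambda=10$ mm has $p(9.8)=1.771\times10^4$ and $k_2(10)=6.04\times10^{-6}$. This gives $\mathcal A=1.10\times10^{-8}\,\mathrm{m\,s^{-2}}$ and a limit of $2.7\times10^{-7}$.

**Table S1.** Values of $k_2p$, and the inputs $\lVert v_\perp\rVert$ and $\nu$ for the MORRIS comparison.

| $\lambda$ [mm] | Medium | Long I | Long II | $\lVert v_\perp\rVert$ [mm$^{-2}$] | $\nu$ |
|---|---|---|---|---|---|
| 1 | $4.05\times10^{-4}$ | 0.0588 | 0.0635 | $2.09\times10^{-2}$ | 0.47 |
| 2 | 0.0126 | 0.128 | 0.164 | $1.57\times10^{-2}$ | 0.82 |
| 5 | 0.0689 | 0.0822 | 0.208 | $3.41\times10^{-3}$ | 0.98 |
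| 10 | 0.0551 | 0.0183 | 0.107 | $6.63\times10^{-4}$ | 1.00 |
| 20 | 0.0136 | $1.59\times10^{-3}$ | 0.0223 | $1.04\times10^{-4}$ | 1.00 |
| 50 | $4.81\times10^{-4}$ | $2.61\times10^{-5}$ | $7.40\times10^{-4}$ | $7.7\times10^{-6}$ | 1.00 |

The long-term MORRIS run measures at the closest approaches $a_i=2,3,4,5,6$ mm, for 1000 h each. Its noise-normalized amplitudes are $(1+\xi)\kappa_0(u_i+\alpha v_i)$. Here $\xi$ is a scale nuisance parameter with $\sigma_\xi=10^{-3}$, and $\kappa_0=1.57\times10^7\ \mathrm{mm^2}$. The templates are

$$
v_i=h(a_i)-h(a_i+2\,\mathrm{mm}),\qquad h(a)=(1+a/\lambda)\,e^{-a/\lambda}/a^2,
$$

and $u_i$ is the same expression with $\lambda=\infty$.

The amplitudes exceed $10^5$, so the square roots of the measured powers are Gaussian with unit variance. Write $v=\nu u+v_\perp$, with $v_\perp\cdot u=0$. To leading order in $\alpha$ and $\xi$, and using $\kappa_0\lVert u\rVert\sigma_\xi\gg1$,

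$$
t_\alpha=\min_\xi\left[\kappa_0^2\lVert\xi u+\alpha v\rVert^2+\frac{\xi^2}{\sigma_\xi^2}\right]
\simeq\alpha^2\left(\kappa_0^2\lVert v_\perp\rVert^2+\frac{\nu^2}{\sigma_\xi^2}\right).
$$

Setting $t_\alpha=3.84$ gives the MORRIS column of Table II.

A common offset $\delta a$ in the five distances shifts the fitted coupling by $\delta a\,(\partial_au\cdot v_\perp)/\lVert v_\perp\rVert^2$. At $\lambda=2$ mm, this has magnitude $2.0\times10^{-6}$ per nanometer, which gives the 4 nm quoted in the main text.

### D. Analytical Sensitivity Bound

Consider any source with $0\le\varrho(\boldsymbol x,t)\le\rho$, confined to a half-space at distance $d$ from a point sensor. A function with values in $[0,\rho]$ has amplitude at most $2\rho/\pi$ at any nonzero frequency. A sphere of radius $r$ about the sensor meets the half-space in an area $2\pi r(r-d)$. The Yukawa amplitude along any axis, per unit $\alpha$, is therefore at most

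$$
\frac{2G\rho}{\pi}\int_d^\infty2\pi r(r-d)\,\frac{(1+r/\lambda)e^{-r/\lambda}}{r^2}\,dr
=4G\rho\left[2\lambda e^{-d/\lambda}-d\,E_1(d/\lambda)\right],
$$

where $E_1$ is the exponential integral.

For $d=2$ mm, this equals $5.3\times10^{-9}\,\mathrm{m\,s^{-2}}$ at $\lambda=2$ mm and $2.7\times10^{-8}\,\mathrm{m\,s^{-2}}$ at 5 mm. With one resonant mode of the long-term sensor and 5000 h, the median limits cannot fall below $1.4\times10^{-7}$ and $2.7\times10^{-8}$, respectively.

### E. Choice of Experimental Parameters

**A general bias bound.** Write the signal at harmonic $m$ as $\mathrm{Re}[s_m(\theta,\chi)e^{-im\varphi}]$. Suppose the recorded $s_m$ departs from Eq. (S1) by an arbitrary function, whose root mean square over the scan is $\mathcal E_m$. Bessel's inequality gives

$$
\sum_n|\delta M_{nm}|^2\le\tfrac74\,\mathcal E_m^2 .
$$

Applying the Cauchy–Schwarz inequality to Eq. (S6), we find, to first order in the reference error,

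$$
\frac{|\delta\alpha|}{\sigma_\alpha}\le\frac{\mathcal E_3+|q_3/q_2|\,\mathcal E_2}{\sigma}. \tag{S8}
$$

The second term is suppressed by the imbalance through $q_3$.

**Drifts.** Gain drifts and slow pointing or centering errors act only on the residual field, since the nominal field at $3\Omega$ is zero everywhere outside the rotor. The root-mean-square amplitude of the outer layer alone is

$$
a_{\rm out}=\frac{8G\rho R^6}{21\,r^5}\sqrt{\frac{16\cos^2\beta+6\sin^2\beta}{35}} .
$$

This is $1.7$, $1.0$ and $2.3\times10^{-8}\,\mathrm{m\,s^{-2}}$ for Medium, Long I and Long II.

Writing $\mathcal E_3=\epsilon\eta\,a_{\rm out}$, the condition $\mathcal E_3<\sigma$ becomes $\epsilon\eta<11$, $3.8$ and $1.7\times10^{-8}$, respectively. The strictest of these is Eq. (8). If the residual varies over lengths of 2–20 mm, we estimate that $\eta=2\times10^{-4}$ corresponds to a positional stability of 0.4–4 µm.

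**The shaft.** A shaft prevents the scan from covering a polar cap of half-angle $\theta_0$. The weights are small there:

$$
|d^3_{03}|=\frac{\sqrt5}{4}\sin^3\theta,\qquad |d^3_{\pm1,3}|=\frac{\sqrt{15}}8(1\pm\cos\theta)\sin^2\theta .
$$

Integrating these over the cap shows that its omission enters Eq. (S8) as $\mathcal E_3\le0.3\,\theta_0^4\,a_{\rm cap}$, where $a_{\rm cap}$ is the largest residual in the cap. For $\theta_0=0.15$, this is $1.5\times10^{-4}\,a_{\rm cap}$.

**Departures from rigid rotation.** Two further effects fall outside the assumptions of Eq. (5). We give only order-of-magnitude estimates for them.

1. *Bearing runout.* A motion of the rotor's center at $3\Omega$, with amplitude $\delta$, produces $\mathcal E_3\sim2Gm_{\rm rot}\delta/r^3$. For the long-term sensors this requires $\delta\lesssim0.2$ nm, unless the motion is monitored or averaged away. Averaging is possible by turning the bearing housing uniformly about the spin axis, independently of $g$. Runout that depends only on the angle between rotor and housing then averages into a fixed body-frame density, to which Eq. (5) applies.

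2. *Sag.* The rotor's weight produces an orientation-dependent strain of at least order $\rho g_\oplus R/E\sim(2\text{–}5)\times10^{-8}$, where $E$ is Young's modulus. The resulting signal may be comparable to or larger than $\sigma$ in the long-term configurations. It would have to be modeled elastically and subtracted, with the remaining error entering Eq. (S8).
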